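\documentclass{article}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathcal{C}}

\title{A Near-Linear Algorithm for Unique Assembly Verification in the Abstract Tile Assembly Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm for Unique Assembly Verification (UAV) in the 2D Abstract Tile Assembly Model (aTAM) that runs in $O(n\log n\log\log n+t\log t)$ time, for an assembly of $n$ tiles and a set of $t$ tile types. The bound holds at every temperature, and the temperature may be part of the input. For $t=O(n)$ the best previous bound was Wylie's $\widetilde O(n^{71/36})$. The new exponent is optimal, and the running time is within a factor $\log\log n$ of Doty's bound for temperature~1. The algorithm solves a more general problem: for any monotone growth process that starts from one vertex of a planar graph of bounded degree, it finds all pairs of neighbors in which one cannot appear before the other.
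\end{abstract}

\section{Introduction}\label{sec:intro}

In Winfree's Abstract Tile Assembly Model (aTAM), square tiles join a growing seed one at a time, whenever their matching glues reach a threshold called the temperature \cite{Winfree}. At temperature~2 or higher, an attachment may need several neighbors to cooperate. Cooperation underlies the standard constructions of the model, including the simulation of Turing machines \cite{Winfree} and the assembly of large squares from few tile types \cite{RW}.

Unique Assembly Verification (UAV) is the task of checking such a construction: does every way of growing the seed end in a given assembly? Adleman et al.\ solved it in $O(n^2+nt)$ time by regrowing the assembly once for each withheld position \cite{Adleman}. Doty replaced the regrowth with a computation of biconnected components, which takes $O(n\log t)$ time when $t=O(n)$ but applies only at temperature~1 \cite{Doty}. For cooperative systems, the quadratic exponent stood until Wylie obtained $\widetilde O(n^{71/36})$ time and $\widetilde O(n^{19/12})$ space in 2D \cite{Wylie}. That paper also reports that the Orthogonal Vectors Conjecture rules out strongly subquadratic time in 3D, already for two layers of tiles.

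\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}\hline
\textbf{Dim.} & \textbf{Temp.} & \textbf{Complexity} & \textbf{Reference}\\ \hline
2 & 1 & $O(n\log n)$ & \cite{Doty}\\ \hline
2 & $O(1)$ & $O(n^2)$ & \cite{Adleman}\\ \hline
2 & $O(1)$ & $\widetilde O(n^{71/36})$ & \cite{Wylie}\\ \hline
2 & any & $O(n\log n\log\log n)$ & \textbf{Thm.~\ref{thm:main}}\\ \hline
3 & $O(1)$ & $O(n^2/\sqrt{\log n})$, coOV-hard & \cite{Wylie}\\ \hline
\end{tabular}
\caption{Bounds for UAV in the aTAM, for a target of $n$ tiles and $t=O(n)$ tile types.}
\label{tab:results}
\end{table}

\paragraph{AI Statement.}
This paper and its proofs were produced by an AI system. The proofs are given in full and have not been machine-checked.

\paragraph{Contributions.}
We lower the exponent for 2D UAV from $71/36$ to $1$ (Theorem~\ref{thm:main} and Table~\ref{tab:results}). No smaller exponent is possible, since the assembly has to be read. Combined with the lower bound of \cite{Wylie}, this widens the conditional gap between one layer and two layers to near-linear versus near-quadratic. Our proofs use no result of \cite{Wylie}.

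The algorithm undoes one carefully chosen assembly sequence. Along the boundary of the partial assembly it records the \emph{sealed} intervals: those stretches where, if their glues were switched off, none of the tiles facing them could ever be placed. Planarity gives a local rule for updating this record when a tile is removed. There may be quadratically many sealed intervals, but they are closed under union. This gives them a short encoding, on which the updates can be performed in batches.

Several ingredients come from earlier work. The test with one withheld position is from \cite{Adleman}, and its formulation through dependence between neighbors follows \cite{Doty}. Union-closed families of intervals are special terrain-like graphs. We encode them by recursive halving into two-directional orthogonal ray graphs \cite{STU}, as Cardinal and Yuditsky do for static terrain-like graphs \cite{CY}. The batching schedule is modeled on the oblivious simulation of Turing machines \cite{HS,PF}.

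\section{Definitions}\label{sec:defs}

\paragraph{The Abstract Tile Assembly Model.}
A \emph{tile type} is a unit square with a \emph{glue} on each side. A glue has a label and a nonnegative integer strength. An \emph{assembly} places tile types on a nonempty connected subset of $\mathbb Z^2$. A \emph{system} $\Gamma=(T,S,\tau)$ consists of a set $T$ of $t$ tile types, a finite seed assembly $S$, and a temperature $\tau\ge1$. A tile may attach at an empty position if its glues that equal the abutting glues have total strength at least $\tau$. Mismatches are allowed and contribute nothing. An assembly is \emph{producible} if it arises from $S$ by a possibly infinite sequence of attachments, and \emph{terminal} if nothing can attach to it. See \cite{RW} for more detail.

\begin{problem}[Unique Assembly Verification]
Given a system $\Gamma$ and an assembly $A$ of $n$ tiles, is $A$ the only producible terminal assembly of $\Gamma$?
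\end{problem}

Equivalently, $A$ is producible and every producible assembly is a subassembly of $A$. We use a word RAM with words of logarithmic length, in which each coordinate, each glue, and $\tau$ occupy $O(1)$ words. Logarithms in running times are taken to be at least~$1$.

\subsection{Computational Problems}

We pass through two intermediate problems.

\paragraph{Planar networks.}
A \emph{planar network} is a simple plane graph $G$ of degree $O(1)$, given with the cyclic order of the edges at each vertex, together with a root $s$ and a rule for each vertex $v\ne s$. The rule specifies which sets of edges at $v$ \emph{enable} $v$. Every superset of an enabling set is enabling, and the empty set is not.

Initially only $s$ has \emph{fired}. An edge is \emph{live} for $v$ once its other end has fired, and $v$ may fire once its live edges enable it. We require that every vertex eventually fires. Firing never disables a vertex, so the set of vertices that eventually fire does not depend on the order of firing. The same holds for the restricted processes considered below. We say that $q$ \emph{depends on} $p\neq s$ if $q$ never fires when $p$ is forbidden to fire.

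\begin{problem}[Local Dependence]
Given a planar network, decide for all adjacent vertices $p\ne s$ and $q$ whether $q$ depends on $p$.
\end{problem}

\paragraph{Closed families.}
A list of $k$ distinct \emph{letters} has $k+1$ \emph{points}: the places before, between, and after the letters. For points $x\le y$, the \emph{interval} $[x,y]$ is the set of letters between them. A \emph{segment} is a set of consecutive points. The \emph{runs} of a set of letters are its maximal intervals.

A family $E$ of intervals is \emph{closed} if it contains every interval that is a union of its members, including the empty interval. Points $x<y$ are \emph{linked} if $[x,y]\in E$. For a segment $X$ to the left of a segment $X'$, let $E[X,X']$ be the Boolean matrix of links between them. A set of letters is \emph{covered} if it is a union of members of $E$. For closed $E$, this means that each of its runs is in $E$.

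\begin{definition}[Gate]\label{def:gate}
A \emph{gate} replaces a possibly empty block $Z$ of consecutive letters by a block $Y$ of new letters. It carries a union-closed family $\C$ of subsets of $Y\cup Z$ that contains $\emptyset$ and $Y\cup Z$. It transforms a closed family $E$ into the family of all intervals $I$ of the new list for which some $Z'\subseteq Z$ satisfies
\[
(I\cap Y)\cup Z'\in\C\qquad\text{and}\qquad (I\setminus Y)\cup Z'\text{ is covered by }E.
\]
The \emph{window} of the gate consists of the $|Z|+1$ points of $Z$, which are replaced by the $|Y|+1$ points of $Y$. Its \emph{position} is the number of letters to the left of $Z$.
\end{definition}

The new family is again closed: for a union of intervals, take the union of their sets $Z'$.

\begin{problem}[Gate Evaluation]
Fix a constant $d$. The input is a closed family on at most $d$ letters and a sequence of $N$ gates. Each gate has $|Y|,|Z|\le d$, and the positions of consecutive gates differ by at most $d$. For each gate, report the links within its window just before it is applied.
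\end{problem}

\section{Contributions}

\begin{theorem}[2D UAV]\label{thm:main}
For every temperature $\tau\ge1$ and every seed assembly, UAV in the 2D aTAM can be decided deterministically in
\[
O(n\log n\log\log n+t\log t)
\]
time and $O(n\log n+t)$ space. The constants do not depend on $\tau$.
\end{theorem}

Section~\ref{sec:uav} reduces UAV to Local Dependence. Sections~\ref{sec:sealed} and~\ref{sec:program} reduce Local Dependence to Gate Evaluation, which is solved in Section~\ref{sec:eval}.

\subsection{From UAV to Local Dependence}\label{sec:uav}

This step is the test of \cite{Adleman,Doty}, with the tile lookups done by sorting.

\begin{lemma}\label{lem:uav}
UAV reduces to one instance of Local Dependence on $n$ vertices, in $O(n\log n+t\log t)$ time and $O(n+t)$ space.
\end{lemma}

\begin{proof}
By sorting, check that $A$ contains $S$ and uses valid tile types, and build the grid graph $G$ on the positions of $A$. All adjacent positions are joined, whether or not their glues match. Let $s$ be a seed position. Every other seed position is enabled by any nonempty set of edges. A position outside the seed is enabled by the sets of edges whose matching glues in $A$ have total strength at least $\tau$. The seed is connected, so all of it can fire first. Hence $A$ is producible if and only if all vertices fire. We test this in linear time and reject if it fails.

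For a position $p$ of $A$ outside the seed, let $A_p$ be the restriction of $A$ to the positions that do not depend on $p$. For $p$ outside $A$, let $A_p=A$. In both cases $A_p$ is the largest producible subassembly of $A$ that leaves $p$ empty. Call an attachment \emph{wrong} if it disagrees with $A$ or lies outside $A$. If the first wrong attachment of an assembly sequence occurs at $p$, then it is made to a subassembly of $A_p$, so it can also be made to $A_p$. Thus the answer is yes if and only if no $A_p$ admits a wrong attachment at $p$.

Only the $O(n)$ positions in or next to $A$ matter, and Local Dependence tells us which neighbors of each such $p$ are in $A_p$. For each tile type, and each set of its sides with total strength at least $\tau$, form a key consisting of those sides and their glues. Keep at most two distinct tile types per key. For each $p$, look up the at most $16$ keys given by subsets of its neighbors in $A_p$. This finds a wrong attachment if one exists. One sort of $O(n+t)$ records performs all the lookups.
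\end{proof}

\subsection{A Recurrence for Sealed Intervals}\label{sec:sealed}

Fix a planar network. A \emph{region} $(U,L)$ consists of a set $U$ of vertices with $s\notin U$ and a list $L$ of all edges with exactly one end in $U$. That end is the \emph{head} of the edge. We require two properties.
\begin{itemize}
\item[(R1)] $G[U]$ and $L$ are drawn without crossings in a disk, with the cyclic orders of $G$. The drawing meets the boundary only at the outer ends of the edges of $L$. These are distinct and appear in the order of $L$.
\item[(R2)] If all edges of $L$ are live, then all of $U$ fires.
\end{itemize}
Removing a small disk around $s$ from the sphere gives a region containing all other vertices.

To \emph{switch off} $J\subseteq L$ is to run the process in $U$ with $L\setminus J$ live and $J$ never live. Let $\kappa(J)$ be the set of edges of $J$ whose heads then never fire. The map $\kappa$ is monotone. Call $J$ \emph{sealed} if $\kappa(J)=J$. By monotonicity, unions of sealed sets are sealed, so the sealed intervals of $L$ form a closed family. The next lemma shows that intervals are all we need to record.

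\begin{lemma}[Splitting]\label{lem:split}
If $J$ is an interval of $L$, then $\kappa(J)$ is the union of the sealed intervals contained in $J$.
\end{lemma}

\begin{proof}
Every sealed subset of $J$ lies in $\kappa(J)$ by monotonicity. It remains to show that each run $I$ of $\kappa(J)$ is sealed. Switch off $J$, and let $F$ be the set of vertices of $U$ that never fire. Let $K$ be the union of the components of $G[F]$ that contain a head of $I$.

Suppose that an edge $e'\in J\setminus I$ has its head in $K$. Then a path in $F$ joins $e'$ to some $e\in I$. These edges lie in different runs of $\kappa(J)$, so between them is an edge $f\in J$ whose head fires. Enabling sets are nonempty, so a path of fired vertices joins $f$ to some $f'\in L\setminus J$. As $J$ is an interval, $f'$ is not between $e$ and $e'$. We have found two disjoint curves in the disk whose ends alternate on its boundary, which is impossible.

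Hence every edge of $J$ with its head in $K$ belongs to $I$. Now switch off only $I$. Until a vertex of $K$ fires, each edge that is live for a vertex of $K$ belongs to $L\setminus J$ or comes from $U\setminus F$. All such edges eventually became live with $J$ switched off, and they enabled no vertex of $K$. So no vertex of $K$ fires, and $I$ is sealed.
\end{proof}

Call $v\in U$ \emph{ready} if its edges in $L$ enable it. Let these edges be $Y=(y_1,\dots,y_k)$, and write
\[
L=H_0\,y_1\,H_1\,y_2\cdots H_{k-1}\,y_k\,H_k .
\]
Cut the disk along $y_1,\dots,y_k$ and remove a small neighborhood of $v$. This leaves $k$ disks. One has $H_0$ and $H_k$ on its boundary and is called the \emph{remainder}; we give it index $0$. For $0<i<k$, the disk with $H_i$ on its boundary is \emph{hole} $i$. Let $U_i$ be the vertices in disk $i$, and let $Z_i$ list the edges from $v$ to $U_i$ in boundary order. The boundary lists are
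\[
L_0=H_0Z_0H_k,\qquad L_i=H_iZ_i\quad(0<i<k).
\]
No edge joins two different sets $U_i$. Firing $v$ first therefore shows that each $(U_i,L_i)$ is a region.

A ready vertex $v$ is a \emph{pivot} if none of its holes contains a vertex that is ready in $(U,L)$. In that case, whichever edges of $L$ are switched off,
\begin{equation}\label{eq:hole}
\text{no vertex in a hole fires before $v$ does.}
\end{equation}
The \emph{vertex gate} of $v$ replaces $Z_0$ by $Y$ and carries the family
\[
\C_v=\{\emptyset\}\cup\{B\subseteq Y\cup Z_0:\ (Y\cup Z_0)\setminus B\text{ does not enable }v\}.
\]
This family is union-closed and contains $Y\cup Z_0$. The gate turns the list $L_0$ into $L^*=H_0YH_k$.

\begin{lemma}[Recurrence]\label{lem:rec}
Let $v$ be a pivot of $(U,L)$.
\begin{itemize}
\item[(a)] Applied to the sealed intervals of $(U_0,L_0)$, the vertex gate yields exactly those intervals of $L^*$ that are sealed as subsets of $L$.
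\item[(b)] For $0<i<k$, an interval $I\subseteq H_i$ is sealed in $(U,L)$ if and only if it is sealed in $(U_i,L_i)$.
\item[(c)] Any other interval $I$ of $L$ is sealed if and only if $I\cap L^*$ is sealed.
\item[(d)] For $0<i<k$, every suffix of $L_i$ that contains $Z_i$ is sealed in $(U_i,L_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $I$ be an interval of $L^*$. If $I\cap Y=\emptyset$, then $v$ can fire first, so $I$ is sealed in $(U,L)$ exactly when it is sealed in the remainder. The gate agrees: $Y$ enables $v$, so every nonempty member of $\C_v$ meets $Y$, and $Z'=\emptyset$ is forced.

If $I$ meets $Y$, then $J=(I\setminus Y)\cup Z_0$ is an interval of $L_0$. Switch off $I$ and delay $v$ until nothing else can fire. By \eqref{eq:hole} nothing fires in the holes, and the remainder evolves as if $J$ were switched off. So, with $\kappa$ taken in the remainder, $I$ is sealed if and only if
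\begin{equation}\label{eq:sealed}
I\setminus Y\subseteq\kappa(J)\quad\text{and}\quad (Y\setminus I)\cup(Z_0\setminus\kappa(J))\text{ does not enable }v.
\end{equation}
If \eqref{eq:sealed} holds, take $Z'=Z_0\cap\kappa(J)$. Then $(I\cap Y)\cup Z'\in\C_v$, and $(I\setminus Y)\cup Z'=\kappa(J)$ is covered by Lemma~\ref{lem:split}. Conversely, suppose $Z'$ satisfies Definition~\ref{def:gate}. Then $(I\setminus Y)\cup Z'$ is a sealed subset of $J$, so it lies in $\kappa(J)$. Since $(Y\setminus I)\cup(Z_0\setminus Z')$ does not enable $v$, \eqref{eq:sealed} follows.

(b) Here again $v$ can fire first.

(c) If $I\ne I\cap L^*$, then $I$ contains an edge of $Y$. By \eqref{eq:hole}, switching off $I$ and switching off $I\cap L^*$ give the same process until $v$ fires. If $v$ fires, neither set is sealed. If it does not, the two processes coincide and no head in a hole fires.

(d) No vertex of $U_i$ is enabled by edges of $H_i$ alone, so nothing fires when $Z_i$ is switched off.
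\end{proof}

\subsection{From Local Dependence to Gate Evaluation}\label{sec:program}

We first describe how a gate affects points outside its window. All matrix products are Boolean.

\begin{lemma}[Locality]\label{lem:local}
Let a gate with window $W$ turn a closed family $E$ on the points $P\,W\,Q$ into $E'$ on $P\,W'\,Q$. Links within $P$ and links within $Q$ are unchanged. There are matrices $\Phi,\Psi,\Xi$, determined by the gate and the links within $W$, such that
\begin{equation}\label{eq:transfer}
\begin{aligned}
E'[P,W']&=E[P,W]\,\Phi,\\
E'[W',Q]&=\Psi\,E[W,Q],\\
E'[P,Q]&=E[P,Q]\vee E[P,W]\,\Xi\,E[W,Q].
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We examine the runs of $(I\setminus Y)\cup Z'$. If $I$ is nonempty with both ends in $P$, or both in $Q$, then $I$ is itself a run, and $Z'=\emptyset$ is allowed. So these links are unchanged.

Let $I=[a,w]$ with $a\in P$ and $w\in W'$. The first run is $[a,x]$, where $x\in W$ ends the longest prefix of $Z$ contained in $Z'$. All other runs lie in $Z$. Set $\Phi(x,w)=1$ if some $Z'$ with this value of $x$ has its other runs in $E$ and satisfies $(I\cap Y)\cup Z'\in\C$. This condition does not involve $a$, which proves the first equation. The second is symmetric.

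Let $I=[a,b]$ with $a\in P$ and $b\in Q$. The choice $Z'=Z$ contributes $E[P,Q]$. Any other choice gives a first run $[a,x]$ and a last run $[y,b]$ with $x,y\in W$, and its other runs lie in $Z$. Set $\Xi(x,y)=1$ if some such $Z'$ has its other runs in $E$ and satisfies $Y\cup Z'\in\C$.
\end{proof}

We use four auxiliary gates. In each, $\C$ consists of all unions of the listed generators, and the stated effect can be read off from Definition~\ref{def:gate}. All other links are unchanged.
\begin{itemize}
\item \textsc{Delete} removes an interior point. Here $Z=z_1z_2$ and $Y=y_1$, with generator $Y\cup Z$.
\item \textsc{Insert} adds a point without links between two consecutive points. Here $Z=z_1$ and $Y=y_1y_2$, with generator $Y\cup Z$.
\item \textsc{Copy} adds a point directly after an interior point $g$. The new point is linked exactly to those points left of $g$ that are linked to $g$. Here $Z=z_1z_2$ surrounds $g$ and $Y=y_1y_2y_3$, with generators $\{y_1,z_1\}$, $\{y_1,y_2,z_1\}$, and $\{y_2,y_3,z_2\}$.
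\item \textsc{Paint} acts on consecutive points $x_0<\dots<x_h$. Each $a\le x_0$ that is linked to $x_h$ becomes linked to all of $x_1,\dots,x_{h-1}$, which we say are \emph{painted from} $x_h$. Here $Z=z_1\cdots z_h$ and $Y=y_1\cdots y_h$, with generators $\{y_1\}\cup Z$ and all pairs $\{y_i,z_i\}$.
\end{itemize}

By Lemma~\ref{lem:rec}(b,c), each hole is substituted for one point of $L^*$, and all its points inherit the outside links of that point. Holes may be long and deeply nested, so we cannot afford a separate pass over each one. Instead, extra points called flags carry the inherited links while the hole is being built.

A \emph{site} is a pair of consecutive points $g,\phi$ in a closed family on $P\,g\,\phi\,Q$, with $P\ne\emptyset$, such that $\phi$ is linked to the same points of $P$ as $g$ and to nothing else. Let $P_g\subseteq P$ and $Q_g\subseteq Q$ be the points linked to $g$. For a region $(U,L)$ and $0\le c\le|L|$, a closed family on $P\,M\,Q$ \emph{displays} $(U,L,c)$ at this site if the following hold.
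\begin{itemize}
\item[(D1)] $M$ consists of the points $g_0<\dots<g_{|L|}$ of $L$, called \emph{gaps}, and one \emph{flag} directly after each $g_i$ with $i\ge c$. The links within $M$ are exactly the pairs of gaps that bound a nonempty sealed interval.
\item[(D2)] The links within $P\cup Q$ are the original ones. Every link from $M$ to $P\cup Q$ ends in $P_g\cup Q_g$.
\item[(D3)] Every point of $M$ is linked to all of $P_g$, and the last gap is linked to all of $Q_g$.
\end{itemize}
Call $(U,L,c)$ a \emph{state} if no ready vertex has all of its edges in $L$ among the first $c$. We call $g_c$ the \emph{cursor}.

\begin{lemma}[Construction]\label{lem:build}
For every state there is a sequence of gates that turns any site into a display of that state.
\end{lemma}

\begin{proof}
We use induction on $|L|-c$ plus the number of edges of $G[U]$. If $c=|L|$, then no vertex is ready, so $U$ and $L$ are empty by (R2). The site itself is then a display.

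Let $c<|L|$. It suffices to obtain a display of $(U,L,c+1)$. From there, we \textsc{Insert} a flag after $g_c$, and paint this flag and $g_{c+1}$ from the flag after $g_{c+1}$. The only new links join the new flag to $P_g$, so the result displays $(U,L,c)$.

If $(U,L,c+1)$ is a state, we apply induction. Otherwise, edge number $c+1$ is the last edge $y_k$ of a ready vertex $v$. A vertex in a hole of $v$ has all of its edges in $L$ among the first $c$, so it is not ready. Thus $v$ is a pivot. Moreover, $(U_i,L_i,|H_i|)$ is a state for each $0\le i<k$, because a vertex whose edges in $L_i$ all lie in $H_i$ has the same edges in $L$. We proceed in three steps.

\emph{Step 1: the remainder.} By induction, display $(U_0,L_0,|H_0|)$ at the given site. For each edge of $Z_0$, \textsc{Delete} the flag after the gap on its left. The edges of $Z_0$ are now single consecutive letters, and the gap at their right end keeps its flag.

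\emph{Step 2: the pivot.} Apply the vertex gate of $v$. By Lemma~\ref{lem:rec}(a), the links between gaps now describe the sealed intervals of $L^*$. By \eqref{eq:transfer}, a point outside the window can have a new link only if it was linked to a point of the window. So the flags still have no links within $M$. Also (D2) persists, since all of $P_g$ was already linked to all of $Q_g$ by closure.

Existing links between points outside the window survive. The last gap stays linked to $Q_g$ even if it is the right end of the window, by the choice $Z'=\emptyset$. To restore (D3), paint the $k+1$ gaps of $Y$ from the flag that follows them.

\emph{Step 3: the holes.} For $i=1,\dots,k-1$ in turn, let $h$ be the gap between $y_i$ and $y_{i+1}$. Apply \textsc{Copy} to $h$, which creates a site, and display $(U_i,L_i,|H_i|)$ there by induction. By Lemma~\ref{lem:rec}(d), each of the $|H_i|+1$ gaps of $H_i$ equals, or is linked to, the last gap of this inner display. So by closure and the inner (D2) and (D3), each gap of $H_i$ has exactly the links that $h$ had to points outside the inner display. \textsc{Delete} the other $2|Z_i|+1$ points of the inner display.

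The net effect of Step~3 is to replace each $h$ by the gaps of $H_i$. These inherit the links of $h$, and are linked to each other according to the sealed intervals of hole $i$. This preserves the outer (D2) and (D3), and (D1) holds by Lemma~\ref{lem:rec}(b,c). We have displayed $(U,L,c+1)$.
\end{proof}

\begin{theorem}[Reduction to gates]\label{thm:reduce}
Local Dependence on $n$ vertices reduces in $O(n)$ time to Gate Evaluation with $O(n)$ gates.
\end{theorem}

\begin{proof}
Start with three points and no links. The last two form a site. Apply Lemma~\ref{lem:build} with $c=0$ to the region of all vertices other than $s$.

\emph{Size.} The induction parameters of the recursive calls of a nontrivial call sum to one less than its own parameter. So there is one nontrivial call per edge of $G$. Each contributes $O(1)$ gates of constant size.

\emph{Positions.} By induction, the gates of a call begin within distance $O(1)$ of its site and end within distance $O(1)$ of its cursor. Indeed, the deletions of Step~1 and the gates of Step~2 are within distance $O(1)$ of the cursor of the remainder, and so is the site of the first hole. The cursor of hole $i$ is the gap just before $y_{i+1}$. It is within distance $O(1)$ of the deletions that follow and of the next site, and for $i=k-1$ it is $g_c$. The last two gates of the call are at $g_c$. The same inspection shows that consecutive positions differ by $O(1)$.

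\emph{Time.} The gates do not depend on the links, only on the recursion tree. To compute this tree, keep the edges on the two sides of the cursor in two stacks. For each vertex, record its edges in $L$ and the stack heights of those that the cursor has passed. In constant time we can then recognize a pivot, find the lengths $|H_i|$, and read the lists $Z_i$ from its cyclic order. Explore the holes from right to left, and then the remainder. In this order $H_i$ is on top of the left stack when it is needed, and only $Z_i$ has to be pushed on the right stack. Each call consumes its own edges. A second traversal of the tree writes the gates in the order of Lemma~\ref{lem:build}.

\emph{Answers.} Every $p\ne s$ is the pivot of exactly one call, say in the region $(U,L)$. The outer ends of the edges of $L$ are $s$ or pivots of ancestor calls. These pivots can fire, in order from the top of the tree, without $p$. So the neighbors of $p$ across $Y$ do not depend on $p$, and all of $L$ becomes live when $p$ is forbidden. By \eqref{eq:hole}, all neighbors in holes depend on $p$. The remainder evolves as if $Z_0$ were switched off. By Lemma~\ref{lem:split}, the head of $z\in Z_0$ therefore depends on $p$ exactly when $z$ lies in a sealed interval contained in $Z_0$. These intervals are what Gate Evaluation reports for the vertex gate of $p$.
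\end{proof}

\subsection{Evaluating Gates in Batches}\label{sec:eval}

One gate can change quadratically many links. We avoid this cost by encoding a matrix of links with one number per row and column, and by encoding the effect of a whole batch of gates in the same way.

\subsubsection{Coding Matrices}

Identify a Boolean matrix, with ordered rows and columns, with the set of its $1$-entries. It is \emph{max-closed} if, whenever it contains $(i,j)$ and $(i',j')$, it contains $(\max(i,i'),\max(j,j'))$. We always order $E[X,X']$ \emph{outward}: its rows from right to left and its columns from left to right. If $E$ is closed, this matrix is max-closed, because any two of its intervals overlap and their union is in $E$.

For any Boolean matrix $M$, let $\rho(i)$ be the first column with a $1$ in row $i$, and let $\gamma(j)$ be the first row with a $1$ in column $j$. Use $\infty$ if there is none. We call $(\rho,\gamma)$ the \emph{code} of $M$, and define the \emph{hull}
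\[
\overline M=\{(i,j):\ j\ge\rho(i)\text{ and }i\ge\gamma(j)\}.
\]
The hull contains $M$, has the same code, and is max-closed. Each of its entries $(i,j)$ is the coordinatewise maximum of the entries $(i,\rho(i))$ and $(\gamma(j),j)$ of $M$. So $\overline M$ is the smallest max-closed matrix containing $M$, and a max-closed matrix is determined by its code. This is the representation by orthogonal rays \cite{STU,CY}.

We use one data structure from the literature. A subset of $\{1,\dots,m\}$ can be maintained deterministically under insertion, deletion, predecessor, and successor so that $O(m)$ operations take $O(m\log\log m)$ time and $O(m)$ space \cite{vEB}.

\begin{lemma}[Computing with codes]\label{lem:codes}
Let $M$ be formed from identity matrices and max-closed matrices, given by their codes, by $O(1)$ operations of the following kinds: union, product, taking a submatrix, and assembling blocks. If all dimensions are at most $m$, then the code of $M$, for any given orders of its rows and columns, can be computed in $O(m\log\log m)$ time and $O(m)$ space.
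\end{lemma}

\begin{proof}
For weights $\omega$ on the columns, put $(\mu_M\omega)(i)=\min\{\omega(j):(i,j)\in M\}$. Taking column ranks as weights gives $\rho$, and transposing gives $\gamma$. A product corresponds to composing the maps $\mu$, and a union to their pointwise minimum. Submatrices and blocks are handled with infinite weights and pointwise minima. So it suffices to evaluate $\mu_M$ for one max-closed matrix with code $(\rho,\gamma)$.

We use the staircase sweep of \cite{KLP}. Process the rows in order, adding column $j$ just before row $\gamma(j)$. Store only those added columns that are strictly lighter than every added column after them in the column order. Then $(\mu_M\omega)(i)$ is the weight of the first stored column $j\ge\rho(i)$, or $\infty$ if there is none. A new column is discarded if it has a stored successor that is no heavier. Otherwise it is stored, and its predecessors are deleted as long as they are at least as heavy as it. Each column is inserted and deleted at most once, so there are $O(m)$ operations.
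\end{proof}

\subsubsection{Transfers}

Fix a segment $W$, a closed family $E_0$ on it, and a sequence of gates that act within this segment and turn it into $W'$. By Definition~\ref{def:gate}, the final links within $W'$ depend only on $E_0$ and the gates. A \emph{transfer} for the sequence is a triple
\[
\Phi\subseteq W\times W',\qquad \Psi\subseteq W'\times W,\qquad \Xi\subseteq W\times W
\]
such that \eqref{eq:transfer} holds for \emph{every} closed family $E$, on any points $P\,W\,Q$, that agrees with $E_0$ within $W$. Lemma~\ref{lem:local} gives a transfer for one gate. Two rules follow by substitution in \eqref{eq:transfer}.

\emph{Enlargement.} Given a closed family $E$ on a larger segment $X\,W\,X'$ that extends $E_0$, a transfer for the same gates on that segment is
\begin{equation}\label{eq:enlarge}
\begin{pmatrix}\mathrm{Id}&0&0\\0&\Phi&\Xi\,E[W,X']\\0&0&\mathrm{Id}\end{pmatrix},\quad
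\begin{pmatrix}\mathrm{Id}&E[X,W]\,\Xi&0\\0&\Psi&0\\0&0&\mathrm{Id}\end{pmatrix},\quad
\begin{pmatrix}0&0&0\\0&\Xi&0\\0&0&0\end{pmatrix}.
\end{equation}

\emph{Composition.} If two successive sequences on the same segment have transfers $(\Phi_1,\Psi_1,\Xi_1)$ and $(\Phi_2,\Psi_2,\Xi_2)$, then their concatenation has the transfer
\begin{equation}\label{eq:compose}
(\Phi_1\Phi_2,\ \ \Psi_2\Psi_1,\ \ \Xi_1\vee\Phi_1\Xi_2\Psi_1).
\end{equation}

These expressions grow with the number of gates, but the next lemma lets us replace them by codes. Order the rows and columns of $\Phi$ from left to right, and those of $\Psi$ from right to left. Order the rows of $\Xi$ from left to right and its columns from right to left.

\begin{lemma}[Compression]\label{lem:hull}
If $(\Phi,\Psi,\Xi)$ is a transfer, then so is $(\overline\Phi,\overline\Psi,\overline\Xi)$.
\end{lemma}

\begin{proof}
Let $W$ be $x_1<\dots<x_k$. Add a mirror image $W^-$ on its left and a mirror image $W^+$ on its right:
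\[
x_k^-<\dots<x_1^-<x_1<\dots<x_k<x_k^+<\dots<x_1^+ .
\]
Let $D$ consist of all intervals that are unions of members of $E_0$ and of intervals $[x^-,x]$ and $[x,x^+]$ for $x\in W$. This family is closed and agrees with $E_0$ within $W$. Let $D'$ be the result of applying the gates to $D$. Index both mirror images by $W$, and put $\Pi^-=D[W^-,W]$, $\Pi^+=D[W,W^+]$, and $\Pi=D[W^-,W^+]$. By \eqref{eq:transfer},
\[
\widehat\Phi:=D'[W^-,W']=\Pi^-\Phi,\qquad
\widehat\Psi:=D'[W',W^+]=\Psi\Pi^+,\qquad
\widehat\Xi:=D'[W^-,W^+]=\Pi\vee\Pi^-\Xi\Pi^+ .
\]
Since $D'$ is closed, these matrices are max-closed in the outward orders, which are the orders chosen above. They contain $\Phi,\Psi,\Xi$, because $\Pi^-$ and $\Pi^+$ contain the identity. Hence they contain the three hulls. The right sides of \eqref{eq:transfer} are monotone in the transfer, so it suffices to show that $(\widehat\Phi,\widehat\Psi,\widehat\Xi)$ is a transfer.

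Let $E$ be a closed family on $P\,W\,Q$ that extends $E_0$. Suppose that $[a,x]\in E$ and $[x^-,w]\in D$, with $a\in P$ and $x,w\in W$. In a union that forms $[x^-,w]$, the first letter can only be supplied by $[x^-,x]$. Every other interval of the union that starts in $W^-$ lies inside $[x^-,x]$. So $[x^-,w]$ is the union of $[x^-,x]$ and members of $E_0$. Replacing $[x^-,x]$ by $[a,x]$ shows that $[a,w]\in E$. The same replacement works on the right, and on both sides at once. This gives
\[
E[P,W]\,\Pi^-=E[P,W],\qquad \Pi^+E[W,Q]=E[W,Q],\qquad E[P,W]\,\Pi\,E[W,Q]\subseteq E[P,Q].
\]
Substituting $(\widehat\Phi,\widehat\Psi,\widehat\Xi)$ for $(\Phi,\Psi,\Xi)$ therefore leaves the right sides of \eqref{eq:transfer} unchanged.
\end{proof}

\subsubsection{The Recursion}

\begin{theorem}[Gate Evaluation]\label{thm:gates}
Gate Evaluation can be solved deterministically in $O(N\log N\log\log N)$ time and $O(N\log N)$ space.
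\end{theorem}

\begin{proof}
Pad the sequence with gates having $Y=Z=\emptyset$, so that $N$ is a power of two.

\emph{Cells and zones.} Place the points in the cells of two stacks whose tops face each other. The left stack holds a prefix of the points, with the first at height $0$. The right stack holds the rest, with the last at height $0$. After each gate, divide the points at the left end of its new window. For some constant $d'$, each gate and the division that follows it involve only the top $d'$ points of each stack, and change each stack size by at most $d'$. All stack sizes can be computed in advance.

A \emph{chunk} of level $j$ consists of the cells of one stack with heights in $[i2^j,(i+1)2^j)$, for some $i$. We identify it with the segment of points that it currently holds. A \emph{batch} of level $j$ consists of the gates with indices in such a range. For a batch $B$ of level $j$ and each stack, let $h$ be the smallest size of that stack just before a gate of $B$, and take its cells of height at least $2^j\lfloor(h-d')/2^j\rfloor$. The cells taken from the two stacks form the \emph{zone} of $B$.

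Throughout $B$, the points in the zone form a segment within which all gates act, and no point outside the zone changes its cell. The zone is a union of chunks of level $j$. Only $O(1)$ of these are ever occupied during $B$, since the stack sizes vary by at most $d'2^j$. We ignore the others. The zone of $B$ contains the zones of its two halves.

\emph{Specification.} For each chunk of positive level, global memory holds the code of the matrix of links between its two halves. These stored codes may be out of date. For a batch $B$ of level $j$, the procedure $\textsc{Eval}(B)$ starts under the following conditions:
\begin{itemize}
\item[(i)] it has the code of the link matrix between every two distinct chunks of level $j$ in the zone;
\item[(ii)] the stored codes of all chunks of level at most $j$ in the zone are up to date.
\end{itemize}
It reports the answers for the gates of $B$, and establishes (i) and (ii) for the family after $B$. It writes no other stored codes. It also returns the codes of a max-closed transfer for $B$ on its zone.

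\emph{Level $0$.} Chunks are single cells, so (i) gives all links among the $O(1)$ points of the zone. Report the answer, apply Definition~\ref{def:gate}, and obtain the transfer from Lemma~\ref{lem:local}, \eqref{eq:enlarge}, and Lemma~\ref{lem:hull}. This takes constant time.

\emph{Level $j>0$.} Split each chunk of level $j$ in the zone into its halves. The link matrix between two of the resulting chunks is either stored, by (ii), or a submatrix of a matrix in (i). Compute all their codes.

Now treat the two halves $B'$ of $B$ in order. Write the points in the zone of $B$ as $X\,W\,X'$, where $W$ holds those in the zone of $B'$. Each chunk of level $j-1$ lies in one of the three parts. Keep the current codes between these chunks, and call $\textsc{Eval}(B')$. It supplies a transfer and the new codes between chunks in $W'$. Links within $X$ and within $X'$ do not change, so the stored codes of level below $j$ remain valid there. The link matrices for the remaining pairs of chunks are submatrices of the right sides of \eqref{eq:transfer}, with $P=X$ and $Q=X'$. Compute their codes by Lemma~\ref{lem:codes}. Link matrices are max-closed, so these codes lose no information.

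After both halves, enlarge their transfers to the zone of $B$ by \eqref{eq:enlarge}, using the links from just before each half. Compose the results by \eqref{eq:compose} and compute the three codes by Lemma~\ref{lem:codes}. By Lemma~\ref{lem:hull}, they describe a transfer for $B$. Finally, store the code between the halves of each chunk of level $j$, and assemble the codes between distinct chunks of level $j$. This establishes (i) and (ii).

\emph{Cost.} We call \textsc{Eval} on the whole sequence. The initial family has constant size, so its codes are computed directly. Apart from its two recursive calls, a call at level $j$ uses Lemma~\ref{lem:codes} a constant number of times, with $m=O(2^j)$. Each of the $1+\log_2N$ levels therefore takes $O(N\log\log N)$ time. The stacks use $O(N)$ cells, so the stored codes take $O(N)$ words per level. The active calls use $O(N)$ further words in total.
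\end{proof}

\subsection{A Near-Linear Algorithm for 2D}\label{sec:final}

Theorems~\ref{thm:reduce} and~\ref{thm:gates} together give the following.

\begin{theorem}[Local Dependence]\label{thm:dep}
Local Dependence in a planar network with $n$ vertices can be solved deterministically in $O(n\log n\log\log n)$ time and $O(n\log n)$ space.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemma~\ref{lem:uav} with Theorem~\ref{thm:dep}. The temperature is used only in comparisons with sums of at most four strengths, so it does not affect the constants.
\end{proof}

Theorem~\ref{thm:dep} allows arbitrary monotone rules on any plane graph of bounded degree. The bound of Theorem~\ref{thm:main} therefore also holds for triangular and hexagonal tiles, by the same reduction.

We have determined the exponent of 2D UAV, but not its exact complexity. The factor $\log\log n$ enters only through Lemma~\ref{lem:codes}. We leave open whether $O(n\log n)$ time is possible, or even linear time for presorted input.

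\end{document}
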